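\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Dir}{\slashed{\nabla}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Conformal Killing-Yano tensors and conserved currents\\[2mm] at all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf Abstract}
\medskip
\noindent
Lindstr\"om and Sar{\i}o\u{g}lu showed that a two-derivative rank-$n$ current made from a rank-$n$ conformal Killing-Yano tensor (CKYT) is trivial. We remove the restrictions on both the rank and the number of derivatives. In $D$ dimensions, a conserved rank-$p$ current linear in a CKYT has a local covariant potential, which we construct, unless it contains exactly $D-p+1$ derivatives. If $D$ and $n$ are both even there is no exception. For $D=3$ and $D=4$ we obtain a complete classification: the only nontrivial currents, of any rank and order, are the Cotton current and the Bach current, respectively. The exceptional order carries nontrivial currents in every dimension. In odd dimensions we prove this for the highest Lovelock current. In even dimensions we construct currents from the Dirac heat kernel and compute their nonzero, conformally invariant charges. In particular, when $D$ is a multiple of four, rank-$n$ CKYTs support a nontrivial linear current if and only if $n$ is odd.

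\tableofcontents

\section{Introduction}\label{intro}

A Killing-Yano tensor (KYT) can be combined with the curvature into conserved antisymmetric tensors, or currents. The basic example is the Kastor-Traschen (KT) current \cite{KT}, and others appear in \cite{Acik,LSnew,OT}. Lindstr\"om and Sar{\i}o\u{g}lu \cite{LS} asked which of these constructions extend to conformal Killing-Yano tensors (CKYTs). Starting from a general ansatz with two derivatives, they found that a rank-$n$ current linear in a rank-$n$ CKYT is always trivial, that is, the divergence of an antisymmetric tensor built from the same fields.

CKYT currents with more derivatives are known. They include the Cotton and Einstein currents \cite{LSC,LS}, the Lovelock currents of Kinoshita \cite{Kin}, and the rank-$(n-1)$ currents of Hull, Lindstr\"om and Hutt \cite{HLH}. For each family a covariant potential was found by a separate calculation, and each of these potentials breaks down in one particular dimension. We know of no general result that says when a potential must exist, or whether it can fail to exist for CKYTs of higher rank.

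In this paper we address both questions without making an ansatz. Let $J$ be a conserved rank-$p$ current with $N$ derivatives, linear in a rank-$n$ CKYT in $D$ dimensions. Our main result is that $J$ is trivial unless
\begin{equation}
N=D-p+1 . \label{crit}
\end{equation}
We call this the critical order. When $D$ and $n$ are both even it cannot occur, so all currents are trivial. For $n=1$ and $n=D-1$ we also treat the critical order, and this completes the classification in three and four dimensions. Finally, we show that the exception \eqref{crit} is needed in every dimension. The examples include what appear to be the first nontrivial currents for CKYTs with $3\le n\le D-3$, starting with $n=3,5$ in $D=8$.

The paper is arranged as follows. Section \ref{prelim} fixes the class of currents and collects two tools, conformal covariance and an algebraic Poincar\'e lemma. Section \ref{all} combines them to prove the main result. Section \ref{ckv} treats conformal Killing vectors (CKVs) and gives the classification for $D=3,4$. Section \ref{nontriv} contains the nontrivial currents and their charges, and section \ref{disc} describes what remains open. A lemma used in section \ref{ckv} is proved in appendix \ref{app}.

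Throughout, $D\geq3$, $1\le n\le D-1$, and $\na$ is the Levi-Civita connection, with $[\na_a,\na_b]v_c=R_{abc}{}^dv_d$. No field equations are assumed. The signature is arbitrary but fixed, except in the explicit examples and in Result 4, where it is Riemannian or Lorentzian.

\section{Definitions and transformation properties}\label{prelim}

In this section we say precisely what is meant by a trivial current, and prepare the construction of potentials.

\subsection{CKYTs and currents}

For an $n$-form $k$ put
\begin{equation}
A_{ab_1\dots b_n}:=\na_{[a}k_{b_1\dots b_n]},\qquad
K_{b_2\dots b_n}:=\frac{1}{D-n+1}\na^ck_{cb_2\dots b_n}.
\end{equation}
The form $A$ is closed and $K$ is divergence-free. One calls $k$ a CKYT \cite{Kash} if
\begin{equation}
\na_ak_{b_1\dots b_n}=A_{ab_1\dots b_n}+n\,g_{a[b_1}K_{b_2\dots b_n]} . \label{cky}
\end{equation}
This equation is preserved by Hodge duality, and by the conformal transformations
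\begin{equation}
g_{ab}\to e^{2\sigma}g_{ab},\qquad k_{b_1\dots b_n}\to e^{(n+1)\sigma}k_{b_1\dots b_n} \label{weyl}
\end{equation}
with $\sigma$ any function; see e.g.\ \cite{BC}.

A tensor is \emph{natural} if it is a finite sum, with constant coefficients, of contractions of products of $g$, $g^{-1}$, $\epsilon$, the Riemann tensor, $k$, and their covariant derivatives. The coefficients may depend on $D$, and parity-odd terms are allowed. The \emph{order} $N$ of a term is the number of $\na$'s plus twice the number of Riemann tensors. Its \emph{degree} $m$ is the number of factors of $k$. We say ``linear'' when $m=1$.

A \emph{current} of rank $p$, $1\le p\le D$, is a natural antisymmetric tensor $J^{a_1\dots a_p}$. We write $\na\cdot J$ for the divergence on the first index. The current is \emph{conserved} if $\na\cdot J=0$ for every local solution $(g,k)$ of \eqref{cky}. It is \emph{trivial} if there is a natural antisymmetric tensor $U$ such that
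\begin{equation}
J^{a_1\dots a_p}=\na_cU^{ca_1\dots a_p} \label{triv}
\end{equation}
for every such solution. For $p=D$ this means $J=0$. Naturality of $U$ is essential, since some local potential exists whenever $p<D$. The charge $\int\star J$ of a trivial current vanishes on every closed oriented submanifold of codimension $p$.

Equation \eqref{cky} is invariant under independent constant rescalings of $g$ and $k$. Conservation and triviality therefore hold separately for the parts of $J$ with given $N$ and $m$. From now on $J$ and $U$ are taken to be homogeneous.

\subsection{Potentials for linear operators}\label{poinc}

We need the covariant algebraic Poincar\'e lemma of Wald \cite{Wald}. We include its proof because it supplies the formula for the potential.

\medskip\noindent
{\bf Lemma 1.} \emph{Let $L^{a_1\dots a_p}(\phi)$, $p\ge1$, be an antisymmetric linear differential operator with natural coefficients, acting on a tensor field $\phi$. There is an antisymmetric operator $U_L^{a_0\dots a_p}(\phi)$ with natural coefficients and the following property. On any background $(g,k)$ for which $\na\cdot L(\phi)=0$ for all $\phi$, one has $L(\phi)=\na\cdot U_L(\phi)$ for all $\phi$.}
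\medskip

To see this, write $L$ in terms of symmetrised derivatives of $\phi$. Let $L_r(\na)\phi$ be the term with the largest number $r$ of derivatives. Its symbol $L_r(\xi)$ is homogeneous of degree $r$ in the covector $\xi$. Define
\begin{equation}
u_r^{a_0\dots a_p}(\xi):=\frac{p+1}{p+r}\,\pa^{[a_0}L_r^{a_1\dots a_p]}(\xi),\qquad \pa^a:=\frac{\pa}{\pa\xi_a}. \label{ur}
\end{equation}
On a background where $L$ is conserved, $\xi_{a_1}L_r^{a_1\dots a_p}=0$. Differentiating this gives $\xi_c\,\pa^{a_i}L_r^{a_1\dots c\dots a_p}=-L_r^{a_1\dots a_p}$, with $c$ in the $i$th slot. Hence
\begin{equation}
\xi_cu_r^{ca_1\dots a_p}=\frac{1}{p+r}\Big(\xi_c\pa^cL_r^{a_1\dots a_p}-\sum_{i=1}^p\xi_c\pa^{a_i}L_r^{a_1\dots c\dots a_p}\Big)=L_r^{a_1\dots a_p}.
\end{equation}
So $L(\phi)-\na\cdot\big(u_r(\na)\phi\big)$ is conserved and has at most $r-1$ derivatives on $\phi$. Apply \eqref{ur} to its term with $r-1$ derivatives, and continue. The final remainder $L_0$ obeys $\xi_{a_1}L_0^{a_1\dots a_p}=0$ for all $\xi$, and so vanishes. Thus
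\begin{equation}
U_L(\phi)=u_r(\na)\phi+u_{r-1}(\na)\phi+\dots+u_1\phi . \label{UL}
\end{equation}
The rule defining each $u_i$ uses only tensor algebra, differentiation and the Ricci identity, and is the same for all backgrounds. The coefficients of $U_L$ are therefore natural.

\section{Currents of arbitrary rank and order}\label{all}

In this section we prove the main result. Lemma 1 cannot be applied with $\phi=k$, because $k$ is constrained by \eqref{cky}. The conformal factor in \eqref{weyl}, however, is unconstrained. Producing potentials from a conformal variation is a familiar device for local invariants of a metric alone, cf.\ \cite{Gilkey,BGP}. Its advantage here is that the integrability conditions of \eqref{cky} never have to be examined.

Let $J$ be a conserved current of rank $p$, order $N$ and degree $m$, and let $(g,k)$ solve \eqref{cky}. Let $(g_s,k_s)$ be the solution obtained from \eqref{weyl} with $\sigma$ replaced by $s\sigma$. The divergence of a contravariant antisymmetric tensor depends on the metric only through $\sqrt{|g|}$. Conservation for $(g_s,k_s)$ can therefore be written with the connection of $g$:
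\begin{equation}
\na_{a_1}\big(e^{Ds\sigma}J^{a_1\dots a_p}[g_s,k_s]\big)=0 .
\end{equation}
It follows that
\begin{equation}
L^{a_1\dots a_p}(\sigma):=\frac{d}{ds}\Big|_{s=0}\,e^{Ds\sigma}J^{a_1\dots a_p}[g_s,k_s] \label{Ldef}
\end{equation}
is divergence-free for every function $\sigma$. It is a linear differential operator with natural coefficients, so Lemma 1 gives
\begin{equation}
L(\sigma)=\na\cdot U_L(\sigma). \label{Lexact}
\end{equation}

Now take $\sigma=1$. Orthonormal-frame components of $k$ then scale as $e^{s}$, and those of $J$ as $e^{(m-N)s}$. Each upper coordinate index contributes a further $e^{-s}$. Hence $L(1)=(D-p+m-N)J$, and we have proved:

\begin{tcolorbox}
{\bf Result 1.} Every conserved current of rank $p$, order $N$ and degree $m$ in a CKYT satisfies
\begin{equation}
(D-p+m-N)\,J^{a_1\dots a_p}=\na_c\,U_L^{ca_1\dots a_p}(1), \label{main}
\end{equation}
with $U_L$ given by \eqref{ur}, \eqref{UL} and \eqref{Ldef}. It is therefore trivial unless $N=D-p+m$.
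\end{tcolorbox}

The proof used conservation only within the conformal class of the given solution. So \eqref{main} also holds for currents conserved only on a conformally invariant class of backgrounds. It extends unchanged to several CKYTs of different ranks, with $m$ the total degree.

At the critical order \eqref{Lexact} still carries information. Applied at each value of $s$, it says that the $s$-derivative of the form $\star J[g_s,k_s]$ is exact. \emph{The charges of a conserved current on closed submanifolds are thus conformally invariant.}

For $m=1$, Result 1 accounts for the dimension-dependent denominators in the known potentials:
\begin{center}
\begin{tabular}{lccc}
current & $p$ & $N$ & $D-p+1-N$\\ \hline
$K$ & $n-1$ & $1$ & $D-n+1$\\
Einstein and Cotton currents \cite{LSC} & $1$ & $3$ & $D-3$\\
$j$th Lovelock current \cite{Kin} & $1$ & $2j+1$ & $D-2j-1$\\
rank-$(n-1)$ currents of \cite{HLH} & $n-1$ & $3$ & $D-n-1$
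\end{tabular}
\end{center}

Counting indices restricts the critical order further. A product of two $\epsilon$'s can be expressed through the metric, so each term contains at most one. In a linear term the contracted indices come in pairs. This requires $N+n-p$ to be even if there is no $\epsilon$, and $N+n-p+D$ to be even if there is one. At $N=D-p+1$ the first condition says that $D+n$ is odd, and the second that $n$ is odd. We conclude:

\begin{tcolorbox}
{\bf Result 2.} If $D$ and $n$ are both even, every conserved current linear in a rank-$n$ CKYT is trivial, whatever its rank and order.
\end{tcolorbox}

\section{Currents from conformal Killing vectors}\label{ckv}

In this section we treat the critical order for $n=1$, and hence by duality for $n=D-1$. Together with Result 2, this covers all CKYTs in three and four dimensions.

\subsection{The critical order}

For any vector field $X$ write
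\begin{equation}
E_{ab}(X):=\na_aX_b+\na_bX_a-\frac2D\,g_{ab}\na_cX^c ,
\end{equation}
so that CKVs are the solutions of $E=0$. Below, a \emph{natural operator} is a linear differential operator on symmetric trace-free tensors whose coefficients are natural and built from the metric alone. Its order includes the order of its coefficients. The following is proved in appendix \ref{app}.

\medskip\noindent
{\bf Lemma 2.} \emph{{\rm(a)} Let $\cY$ be a natural tensor, linear in $X$ and of order at most $2D-1$, which vanishes whenever $X$ is a CKV. Then $\cY=\cA(E(X))$ for all $g$ and $X$, with $\cA$ a natural operator.}

\emph{{\rm(b)} If a natural operator $\cA$ of order at most $2D-1$ satisfies $\cA(E(X))=0$ for all $g$ and $X$, then $\cA=0$.}
\medskip

With this lemma we can follow the standard analysis of conservation laws for equations without Noether identities \cite{BBH}. Let $J$ be conserved, linear in $X$ and of order $D-p+1$. Its divergence has order at most $D+1\le 2D-1$, so by part (a)
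\begin{equation}
\na\cdot J=\cA(E(X))\qquad\text{for all } g,X. \label{divJ}
\end{equation}

Suppose first that $p\ge2$. The double divergence of an antisymmetric tensor vanishes, so $\na\cdot\cA(E(X))=0$. By part (b), $\na\cdot\cA(\phi)=0$ for all $\phi$. Lemma 1 then gives $\cA=\na\cdot\cB$ with $\cB$ natural. Now $J-\cB(E(X))$ is divergence-free for all vector fields $X$. Lemma 1, applied with $\phi=X$, shows that it has a natural potential. Since $\cB(E(X))=0$ for a CKV, $J$ is trivial.

Next let $p=1$. Integration by parts gives $\cA(\phi)=\frac12T^{ab}\phi_{ab}+\na_a\cB^a(\phi)$, where $T$ is natural, symmetric, trace-free and of order $D$. Equation \eqref{divJ} becomes
\begin{equation}
\na_a\big(J^a-\cB^a(E(X))-T^{ab}X_b\big)=-(\na_aT^{ab})X_b .
\end{equation}
Integrating over the manifold for compactly supported $X$ shows that $\na_aT^{ab}=0$. By Lemma 1 the bracket then has a natural potential. So $J^a$ equals $T^{ab}X_b$ up to a trivial current.

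Conversely, $T^{ab}X_b$ is conserved for any such $T$. Suppose it is trivial. By part (a), $T^{ab}X_b-\na_cU^{ca}=\cB^a(E(X))$ for all $X$ and some natural $\cB$. Taking the divergence and using part (b) gives $\frac12T^{ab}\phi_{ab}=\na_a\cB^a(\phi)$ for all $\phi$. Integration with compactly supported $\phi$ then gives $T=0$.

\subsection{Three and four dimensions}

It remains to find the tensors $T$. For $D=3$, $T$ has order three and so is linear in $\na_aR_{bc}$. The only symmetric trace-free possibility is the Cotton-York tensor $\epsilon^{cd(a}\na_cR_d{}^{b)}$, which is divergence-free. In terms of $k=\star X$, the corresponding current is a multiple of the Cotton current $C^{abc}k_{bc}$ of \cite{LSC}.

For $D=4$, the Bach tensor $B^{ab}$ has the required properties. We check that it is the only solution; for the linearised statement see also \cite{BH}. The linearisation of $T$ about flat space maps metric perturbations, modulo gauge, to transverse trace-free tensors. At non-null momentum these spaces carry spins $2\oplus0$ and $2$ of the stabiliser. By Schur's lemma and homogeneity, the linearisation is unique up to a constant.

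After subtracting a multiple of $B^{ab}$ we may therefore assume that $T$ is quadratic in the undifferentiated curvature. Its parity-even and parity-odd parts are separately divergence-free. By Lovelock's theorem \cite{Lovelock}, a symmetric divergence-free tensor built from $g,\pa g,\pa^2g$ in four dimensions is a combination of $g^{ab}$ and the Einstein tensor. The even part, being of order four, is thus zero.

For the odd part, recall that the curvature has spins $(2,0)\oplus(0,2)\oplus(1,1)\oplus(0,0)$. Its symmetric square contains $(1,1)$ four times. Three of these are parity-even, and the fourth is $\star W^{acbd}R_{cd}$, with $W$ the Weyl tensor. At a point where $R_{ab}=0$ its divergence is $\star W^{acbd}\na_aR_{cd}$. This is nonzero in general, since the Weyl and Cotton tensors can be prescribed independently at a point. So the odd part also vanishes.

Combining this with Results 1 and 2, we have:

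\begin{tcolorbox}
{\bf Result 3.} Consider conserved currents of any order that are linear in a CKYT.

(i) For $n=1$ or $n=D-1$, those of rank $p\ge2$ are trivial. Those of rank one, modulo trivial currents, correspond one-to-one, through $J^a=T^{ab}X_b$, to the natural symmetric, trace-free, divergence-free tensors $T^{ab}$ of order $D$ built from the metric.

(ii) For $D=3$, every such current is a constant multiple of the Cotton current plus a trivial current.

(iii) For $D=4$, every such current is trivial if $n=2$. If $n=1$ or $3$, it is a constant multiple of the Bach current $B^{ab}X_b$ plus a trivial current.

The Cotton current in $D=3$ and the Bach current in $D=4$ are nontrivial.
\end{tcolorbox}

\subsection{Two derivatives}

Let us return to the order considered in \cite{LS}. \emph{Every conserved linear current with $N\le2$ is trivial, for all $D$, $n$ and $p$, including parity-odd terms.}

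Indeed, the only critical cases are $(N,p)=(1,D)$ and $(2,D-1)$, where $\star J$ is a scalar or a vector. In each term we can remove $\epsilon$ by replacing $k$ with its dual if necessary, and the form that then appears has odd rank. If this rank is at least three, the only candidates are
\begin{equation}
\na^b\na^ck_{abc},\qquad R^{bc}k_{abc},\qquad R_{abcd}k^{bcd},\qquad R^{bcde}k_{abcde},
\end{equation}
and all of them vanish. Rank one is covered by Result 3(i), since $p\geq2$.

By contrast, the KT current is nontrivial for KYTs with $n\le D-2$. On $S^2\times T^{D-n-2}\times T^n$, with $k$ the volume form of $T^n$, it is a nonzero multiple of $Rk$. Its charge on $S^2\times T^{D-n-2}$ is then nonzero. Hence no conserved CKYT current reduces to it when $K=0$.

\section{Nontrivial currents and conserved charges}\label{nontriv}

In this section we show that Result 1 is sharp in every dimension. Both constructions give linear currents of rank one and of the critical order $D$.

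\subsection{Odd dimensions: the highest Lovelock current}\label{lov}

Let $D=2j+1$ and $n=2$, and consider
\begin{equation}
J^a=\mathcal G^a{}_bK^b,\qquad
\mathcal G^a{}_b:=\delta^{ac_1\dots c_{2j}}_{bd_1\dots d_{2j}}\,R_{c_1c_2}{}^{d_1d_2}\cdots R_{c_{2j-1}c_{2j}}{}^{d_{2j-1}d_{2j}} . \label{JL}
\end{equation}
These currents were introduced in \cite{Kin}, where conservation is deduced from an identity of the form $\na\cdot F=(D-2j-1)J$. That identity is empty for $D=2j+1$, so we first prove conservation in this case.

Let $k\,\cdot$ denote the derivation of the tensor algebra defined by $(k\cdot v)_a=k_a{}^bv_b$, and put $Z_{ab}=\na_{(a}K_{b)}$. Insert \eqref{cky} in $[\na_a,\na_b]k_{cd}+[\na_c,\na_d]k_{ab}$. The terms containing $A$ add up to $dA=0$, leaving
\begin{equation}
(k\cdot \mathrm{Riem})_{abcd}=2\big(g_{ac}Z_{bd}+g_{bd}Z_{ac}-g_{ad}Z_{bc}-g_{bc}Z_{ad}\big). \label{kR}
\end{equation}
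We regard these tensors as double forms, multiplied by taking the wedge product in both groups of indices. Then $\mathrm{Riem}=W+gP$, with $P$ the Schouten tensor, and the right-hand side of \eqref{kR} is $2gZ$. Since $k\cdot g=0$, separating the traces gives the known integrability conditions \cite{Tach,LSC}
\begin{equation}
k\cdot W=0,\qquad k\cdot P=2Z .
\end{equation}
The tensor $\mathcal G$ is symmetric and divergence-free \cite{Lovelock}. So $\na_aJ^a=\mathcal G^{ab}Z_{ab}$, which is proportional to the single component of the double form
\begin{equation}
2\,\mathrm{Riem}^jZ=(W+gP)^j(k\cdot P)=k\cdot\sum_{i=0}^j\binom ji\frac{W^{j-i}g^iP^{i+1}}{i+1}.
\end{equation}
The sum has bidegree $(D,D)$. It is thus a multiple of $\epsilon\otimes\epsilon$, which $k\,\cdot$ annihilates. Hence $J$ is conserved.

To show that $J$ is nontrivial, let $(\Sigma,g_\Sigma,\omega)$ be a K\"ahler manifold of real dimension $2j$. Choose locally a one-form $\alpha$ with $d\alpha=2\omega$. For a real parameter $\lambda$ and a sign $\kappa$, set
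\begin{equation}
g=g_\Sigma+\kappa\,\theta^2,\qquad \theta=d\tau+\lambda\alpha,\qquad k=\omega .
\end{equation}
Since $\pa_\tau$ is Killing, $\na_a\theta_b=\lambda\omega_{ab}$. The horizontal components of $\na\omega$ vanish by the K\"ahler condition. The remaining ones follow from $\omega(\pa_\tau,\cdot)=0$ and $\mathcal L_{\pa_\tau}\omega=0$, with the result
\begin{equation}
\na_a\omega_{bc}=-2\kappa\lambda\,g_{a[b}\theta_{c]} .
\end{equation}
So $k$ is a CKYT, with $K=-\lambda\pa_\tau$. At $\lambda=0$ the metric is a product and $\mathcal G^\tau{}_\tau$ is a multiple of the Gauss-Bonnet integrand of $\Sigma$. Therefore
\begin{equation}
\star J=c\,\lambda\,e(\Sigma)+O(\lambda^2),
\end{equation}
where $e(\Sigma)$ is the Euler form and $c\ne0$ is independent of $\Sigma$.

Suppose that $\star J=d\Upsilon$ with $\Upsilon$ natural. On these backgrounds $\Upsilon=\theta\wedge\beta+\rho$. Here $\beta=\sum\lambda^i\beta_i$ and $\rho=\sum\lambda^i\rho_i$ are polynomials in $\lambda$, whose coefficients are forms built locally from $g_\Sigma$, $\omega$ and the curvature of $\Sigma$ with its derivatives. They are defined on all of $\Sigma$, because a change of $\alpha$ is absorbed by a shift of $\tau$. From $d\Upsilon=2\lambda\,\omega\wedge\beta+d\rho-\theta\wedge d\beta$, the orders $\lambda^0$ and $\lambda^1$ give
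\begin{equation}
d\beta_0=0,\qquad c\,e(\Sigma)=2\,\omega\wedge\beta_0+d\rho_1 . \label{euler}
\end{equation}

Take $\Sigma=\Sigma_1\times\dots\times\Sigma_j$, where each $\Sigma_i$ is a closed connected oriented surface of unit area containing a flat disc. Integrating \eqref{euler} gives
\begin{equation}
c\,\chi(\Sigma_1)\cdots\chi(\Sigma_j)=2\sum_{i=1}^jb_i , \label{chi}
\end{equation}
where $b_i$ is the integral of $\beta_0$ over a slice on which the point $x_i\in\Sigma_i$ is held fixed. As $\beta_0$ is closed, $b_i$ does not depend on $x_i$. Choosing $x_i$ in the flat disc shows that $b_i$ does not depend on $\Sigma_i$ at all.

Now let each $\Sigma_i$ be either a fixed sphere containing a flat disc or a fixed flat torus. Sum \eqref{chi} over the $2^j$ choices, with a factor $-1$ for each torus. Every $b_i$ cancels, while the left-hand side gives $2^jc\neq0$. This contradiction shows that \eqref{JL} is nontrivial.

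\subsection{Even dimensions: a current from the Dirac operator}\label{dirac}

Let $D$ be even and $n$ odd. A CKYT generates a symmetry of the massless Dirac equation \cite{BC}, and so a current bilinear in spinors. We turn this into a purely geometric current by replacing the spinor bilinear with a heat kernel coefficient. The model for this step is the logarithmic divergence of the one-loop stress tensor.

Work first in Riemannian signature, with $\{\gamma_a,\gamma_b\}=2g_{ab}$, $\Dir=\gamma^a\na_a$ and $\Dir^2=\Box-R/4$. Identify an $s$-form $u$ with the matrix $\frac1{s!}u_{a_1\dots a_s}\gamma^{a_1\dots a_s}$. For even $s$, exterior and interior multiplication are $\frac12\{\gamma_a,u\}$ and $\frac12[\gamma_a,u]$. Since $A$ and $K$ are even, \eqref{cky} is the equation $\mathcal E_a=0$, where
\begin{equation}
\mathcal E_a:=\na_ak-\tfrac12\gamma_a(A+K)+\tfrac12(A-K)\gamma_a .
\end{equation}
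Because $A$ is closed and $K$ is divergence-free, the matrix
\begin{equation}
V^a:=\tfrac12\gamma^a(A+K)+\tfrac12(A-K)\gamma^a
\end{equation}
satisfies $\na_aV^a=0$ for any $n$-form $k$.

Let $\psi$ be a spinor with $\gamma^a\na_a\psi=0$, and $\bar\psi$ an independent dual spinor with $\na_a\bar\psi\,\gamma^a=0$. Define
\begin{equation}
\jmath^a:=\bar\psi\,k\,\na^a\psi-\na^a\bar\psi\,k\,\psi-\bar\psi\,V^a\psi .
\end{equation}
In the divergence, the terms with second derivatives cancel, as $\Box$ acts as $R/4$ on both spinors. The Dirac equations give
\begin{align}
\bar\psi(\na_ak-\mathcal E_a)\na^a\psi&=\tfrac12\bar\psi\gamma_a(A+K)\na^a\psi=\bar\psi\,V^a\na_a\psi,\nonumber\\
-\na^a\bar\psi(\na_ak-\mathcal E_a)\psi&=\tfrac12\na^a\bar\psi(A-K)\gamma_a\psi=\na_a\bar\psi\,V^a\psi .
\end{align}
These cancel against $\na_a(\bar\psi V^a\psi)$, so $\na_a\jmath^a=\bar\psi\,\mathcal E_a\na^a\psi-\na^a\bar\psi\,\mathcal E_a\psi$.

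Now replace $\psi(x)\bar\psi(y)$ by an arbitrary bispinor $\Psi(x,y)$:
\begin{equation}
\jmath^a[\Psi]:=\tr\big[k\,(\na_x^a-\na_y^a)\Psi-V^a\Psi\big]_{x=y}.
\end{equation}
The same calculation gives
\begin{equation}
\na_a\jmath^a[\Psi]=\tr\big[\mathcal E_a(\na_x^a-\na_y^a)\Psi\big]_{x=y}+\dots, \label{divj}
\end{equation}
where the omitted terms are linear in $\Dir_x\Psi$, $(\na^y_a\Psi)\gamma^a$ and their first derivatives.

Let $H_t(x,y)$ be the kernel of $\exp(t\Dir^2)$ on a closed spin manifold. Every germ of a Riemannian metric occurs on such a manifold. We use the following standard facts \cite{BGV}. As $t\to0$, each $s$-fold covariant derivative of $H_t$ at $x=y$ has an asymptotic expansion in powers $t^{i-D/2}$, $i\in\mathbb Z$. The expansion may be differentiated term by term. The coefficient of $t^{i-D/2}$ is a universal polynomial in the $\gamma$-matrices, the curvature and its derivatives, of order $2i+s$. Writing $[t^{-1}]$ for the coefficient of $t^{-1}$, we define
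\begin{tcolorbox}[ams align]
J^a:=[t^{-1}]\;\jmath^a[\Psi_t],\qquad \Psi_t:=\Dir_xH_t . \label{JD}
\end{tcolorbox}\noindent
This is a natural current of order $D$, linear in $k$. It contains no $\epsilon$, since in even dimensions traces of products of $\gamma$-matrices produce only metrics.

By the heat equation, $\Dir_x\Psi_t=\pa_tH_t$ and $(\na^y_a\Psi_t)\gamma^a=-\pa_tH_t$. The $t$-derivative of a series in powers of $t$ has no $t^{-1}$ term. The omitted terms in \eqref{divj} therefore drop out, and for every $n$-form $k$
\begin{equation}
\na_aJ^a=[t^{-1}]\tr\big[\mathcal E_a(\na_x^a-\na_y^a)\Psi_t\big]_{x=y}.
\end{equation}
Once the traces are evaluated, this is a rational identity in the components of $g$, $k$ and their derivatives. It holds for all positive definite $g$, and hence in every signature. Its right-hand side vanishes for a CKYT, so \eqref{JD} is conserved.

\subsection{The charge}

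Suppose now that $n\equiv1 \pmod 4$ and $n\le D-3$, and put $\nu=(D-n-1)/2\ge1$. Let $Y$ be a product of $(n-1)/4$ K3 surfaces, or a point if $n=1$. Take the product metric on
\begin{equation}
M=S^1\times Y\times S^2\times T^{2\nu-1},\qquad k=d\tau\wedge\mathrm{vol}_Y ,
\end{equation}
where $\tau$ is arc length on $S^1$, the sphere has unit radius, and the torus is flat with unit volume. The form $k$ is parallel, so it is a CKYT with $V^a=0$. We compute the flux $Q$ of \eqref{JD} through a slice of constant $\tau$.

Up to exponentially small terms,
\begin{equation}
H_t=(4\pi t)^{-1/2}e^{-(\tau-\tau')^2/4t}H'_t ,
\end{equation}
with $H'_t$ the heat kernel along the slice. The Gaussian is even, so only the term $\gamma^\tau\pa_\tau$ of $\Dir$ contributes to
\begin{equation}
(\pa_\tau-\pa_{\tau'})\Psi_t\big|_{x=y}=-t^{-1}(4\pi t)^{-1/2}\gamma^\tau H'_t .
\end{equation}
As a matrix, $k=\pm\gamma^\tau\Gamma_Y$, where the chirality operator $\Gamma_Y$ of $Y$ commutes with $\gamma^\tau$. Hence
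\begin{equation}
\jmath^\tau[\Psi_t]=\mp\,t^{-1}(4\pi t)^{-1/2}\tr(\Gamma_YH'_t).
\end{equation}

The integral over the slice factorises. By the McKean-Singer formula \cite{BGV}, $Y$ contributes its Dirac index, $\pm2^{(n-1)/4}$. The $2\nu$ flat directions, including $\tau$, contribute $2^\nu(4\pi t)^{-\nu}$. On the unit sphere $-\Dir^2$ has eigenvalues $l^2$ with multiplicity $4l$, $l\geq1$. By a Mellin transform, the sphere thus contributes
\begin{equation}
\sum_{l\ge1}4l\,e^{-tl^2}\sim\frac2t+4\sum_{i\ge0}\frac{(-t)^i}{i!}\,\zeta(-2i-1).
\end{equation}
The coefficient of $t^{-1}$ in the product comes from $i=\nu$, and we obtain
\begin{equation}
Q=\pm\,\frac{2^{(n+7)/4}}{(2\pi)^\nu\,\nu!}\;\zeta(-2\nu-1). \label{Q}
\end{equation}
The zeta function does not vanish at negative odd integers. So $Q\neq0$, and \eqref{JD} is nontrivial.

The same holds in Lorentzian signature, with $d\tau^2$ replaced by $-d\tau^2$. The curvature has no $\tau$ components, so in each nonzero term of $J_a$ the free index is the $\tau$ index of $k$. Thus $J_a=f\,\na_a\tau$ with the same function $f$ for both signs, and $|Q|$ is unchanged.

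Hodge duality exchanges $n$ and $D-n$, and in particular reduces $n=D-1$ to $n=1$. Taking subsection \ref{lov} and Result 2 into account, we arrive at:

\begin{tcolorbox}
{\bf Result 4.} In Riemannian and in Lorentzian signature, there is a nontrivial conserved current of rank one and order $D$, linear in a rank-$n$ CKYT, in each of the following cases:

(i) $D$ is odd, and $n=2$ or $n=D-2$;

(ii) $D$ is even, and $n$ or $D-n$ is congruent to $1$ modulo $4$.

Consequently, for $n=2$ a nontrivial linear current exists if and only if $D$ is odd. For $D$ a multiple of four, one exists if and only if $n$ is odd.
\end{tcolorbox}

\section{Discussion}\label{disc}

The triviality found in \cite{LS} is one instance of a general consequence of conformal covariance. By \eqref{main}, a conserved CKYT current has a covariant potential unless its charge is scale invariant. For rank-2 CKYTs in four dimensions, the case relevant to the Kerr geometry, no linear current escapes this. The charge of any such current is a covariant surface integral. This does not conflict with the Penrose charges discussed in \cite{HLH}, whose two-form currents are conserved only under further conditions, such as the vacuum equations, that are not conformally invariant.

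The two-derivative result does not, however, extend to all orders without exception. For $n=1$ and even $D$, \eqref{JD} is a rank-$n$ current built from a rank-$n$ CKYT, and it has the nonzero charge \eqref{Q}.

Our classification of linear currents is complete for $D\le4$, and whenever $D$ and $n$ are both even. For $n=1$ and $n=D-1$ it is reduced to finding the tensors $T^{ab}$ of Result 3. In the remaining cases one order is left for each rank $p$, and there we have examples but no classification. In particular, we have not decided whether a linear current of rank $p\ge2$ can be nontrivial at the critical order. The first such case is $D=5$, $n=2$. Nor do we know whether $D=6$, $n=3$ admits any nontrivial linear current.

\appendix
\section{Proof of Lemma 2}\label{app}

We work at the origin of a coordinate system and write metrics near the flat metric $\eta$ as $g=e^{2\sigma}\eta\,e^{h}$, with $h$ an $\eta$-symmetric trace-free matrix. With one index raised, $E(X)$ is the trace-free part of $g^{-1}\mathcal L_Xg$, and does not depend on $\sigma$. Its expansion in $h$ starts with the flat conformal Killing operator $E_0(X)$. For a constant vector $v$,
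\begin{equation}
E(v)=v\cdot\pa h+O(h^2). \label{Ev}
\end{equation}
Operators on symmetric trace-free tensors are extended to all matrices by projection.

In this appendix ``degree'' means the degree in $\sigma$, $h$ and their derivatives. In normal coordinates $\sigma$ and $h$ vanish at the origin together with their first derivatives. A term of degree $\ell$ then has order at least $2\ell$.

A polynomial of degree $r$ in $h$ is determined by its \emph{symbol}. This is the coefficient of $t_1\cdots t_r$ obtained by inserting the sum of waves $h=\sum_{i=1}^rt_i\varepsilon_ie^{q_i\cdot x}$. The parts with different $r$ are treated separately, and $\sigma$ is a spectator.

\subsection{Part (b)}

Suppose $\cA\ne0$, and let $\cA_\ell$ be its nonzero term of lowest degree. Evaluating $\cA$ in normal coordinates shows that $\ell\le D-1$. By \eqref{Ev}, $\cA_\ell(\sigma,h;v\cdot\pa h)=0$ for all $v$. In terms of symbols this reads $\sum_ia_iq_i=0$, where $a_i$ is the symbol of $\cA_\ell$ with the $i$th wave as the argument of the operator. There are at most $\ell+1\le D$ momenta, so they are generically independent. Hence all $a_i$ vanish and $\cA_\ell=0$, a contradiction.

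\subsection{Part (a)}

Let $\cY$ be any function of finitely many derivatives of $(\sigma,h,X)$ at the origin, analytic in those of $(\sigma,h)$ and linear in those of $X$. Assume that it vanishes for CKVs and that its lowest term $\cY_\ell$ has degree $\ell\le D-1$. We show that $\cY_\ell$ can be removed by subtracting derivatives of $E(X)$ with polynomial coefficients, without creating terms of lower degree.

Let $X$ be a CKV of $\eta$, and let $h$ satisfy $\mathcal L_Xh=0$. Then $X$ is a CKV of $e^{2t\sigma}\eta\,e^{th}$ for all $t$ and $\sigma$. Pull this solution back by the time-$t$ flow of an arbitrary vector field $\xi$, and take the coefficient of $t^\ell$ in $\cY$. After absorbing a shift of $\sigma$, we find
\begin{equation}
\cY_\ell\big(\sigma,h+E_0(\xi);X\big)=0\qquad\text{if }E_0(X)=0\text{ and }\mathcal L_Xh=0. \label{star}
\end{equation}

\emph{Constant $X$.} For $X=v$ the symbol of $\cY_\ell$ is $y\cdot v$, with $y$ a polynomial covector. By \eqref{star}, $y\cdot v=0$ whenever all $q_i\cdot v=0$. For $r=0$ this gives $y=0$. For $r\geq1$ and independent momenta it gives
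\begin{equation}
y=\sum_{i=1}^r z_i\,q_i
\end{equation}
with unique coefficients $z_i$. By Cramer's rule, $z_i$ times any $r\times r$ minor of $(q_1,\dots,q_r)$ is a polynomial. Since $r<D$, there are at least two such minors, and they are irreducible and not proportional. Hence $z_i$ is a polynomial.

If the $i$th wave has the form $E_0(\xi)$, then \eqref{star} does not require $q_i\cdot v=0$. Choosing $v$ to annihilate all the other momenta but not $q_i$ shows that $z_i=0$ for such a wave.

By uniqueness, permuting the waves permutes the $z_i$. So $z_1$ is the symbol of an operator $\cB(\sigma,h;\phi)$ of degree $\ell-1$, with $\phi$ in place of the first wave. It satisfies
\begin{equation}
\cB(\sigma,h;E_0(\xi))=0\quad\text{for all }\xi,\qquad \cB(\sigma,h;v\cdot\pa h)=\cY_\ell(\sigma,h;v).
\end{equation}
By the first equation, $\cB(\sigma,h;E(X))$ has no term of degree below $\ell$. We subtract it from $\cY$. The new $\cY$ still vanishes for CKVs, so \eqref{star} still holds, and now $\cY_\ell(\sigma,h;v)=0$ for all $\sigma$, $h$ and constant $v$.

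\emph{General $X$.} Let $X$ be any CKV of $\eta$, and let $h$ be a sum of at most $D-1$ waves. Choose $v\ne0$ with $q_i\cdot v=0$ for all $i$, so that $\mathcal L_vh=0$. For small $u$, transport $h$ along the flow of $v+uX$ from a hyperplane through the origin transverse to $v$. The flow is conformal, so the resulting $h_u$ is symmetric and trace-free. It depends smoothly on $u$, with $h_0=h$ and $\mathcal L_{v+uX}h_u=0$. By \eqref{star},
\begin{equation}
0=\cY_\ell(\sigma,h_u;v+uX)=u\,\cY_\ell(\sigma,h_u;X).
\end{equation}
Dividing by $u$ and letting $u\to0$ shows that the symbol of $\cY_\ell$ vanishes. Thus $\cY_\ell(\sigma,h;X)=0$ for all $\sigma$, $h$ and all CKVs $X$ of $\eta$.

A linear function of the derivatives of $X$ at the origin that vanishes on the kernel of $E_0$ is a combination of derivatives of $E_0(X)$. This is linear algebra on homogeneous polynomial vector fields. Hence $\cY_\ell=\cB'(\sigma,h;E_0(X))$ for some $\cB'$ of degree $\ell$, and subtracting $\cB'(\sigma,h;E(X))$ removes $\cY_\ell$.

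\emph{Covariance.} Apply this procedure, for $\ell=0,\dots,D-1$, to each component of the tensor $\cY$ in the lemma. The remainder has degree at least $D$, and so has order at least $2D$ in normal coordinates. It drops out when we keep only the terms with the same order as $\cY$. At the origin of normal coordinates we then have $\cY=\cA(E(X))$, where $\cA$ is a combination of covariant derivatives with coefficients polynomial in the components of the curvature and its derivatives.

The operators $\cA$ of this order form a finite-dimensional representation of $SO(\eta)$, and the map $\cA\mapsto\cA(E(X))$ is equivariant. Since $\cY$ is invariant, complete reducibility allows us to choose $\cA$ invariant. By Weyl's theorem on orthogonal invariants, such an $\cA$ is formed by contractions with $g$ and $\epsilon$. It is therefore natural, which completes the proof.

\end{document}
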